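\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\one{\mathds 1}
\def\d{\mathrm d}
\def\eps{\varepsilon}
\def\om{\omega}
\def\la{\lambda}
\def\La{\Lambda}
\def\Ps{\mathcal P_s}
\def\Loc{\mathcal L}
\def\dist{\operatorname{dist}}

\begin{document}

\title{Large deviations for random sequential adsorption at saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

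\begin{abstract}
We develop a large-deviation theory for the jammed state of random sequential adsorption, that is, for random sequential packing with infinite input. The results hold in every dimension and cover both lattice and continuum particles, whose shapes may be random and non-convex. We prove a large deviation principle at volume speed for the empirical field of the saturated configuration. The rate function has an explicit energy-minus-entropy form, does not depend on the boundary condition and has a unique zero. As a special case, we obtain the large deviation principle for the jamming density. Its rate function is convex, and for translates of a convex body it is finite up to the optimal packing density. The main step is a recursion showing that it is superexponentially unlikely for a positive density of particles to be adsorbed late. Finally, we show that for nearest-neighbor exclusion on $\Z^d$, $d\ge2$, the large deviations exhibit a phase transition: the joint rate function of the two sublattice densities is constant on a segment.
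\end{abstract}

\section{Introduction}\label{sec:intro}

Random sequential adsorption (RSA) is the basic model of irreversible deposition. Particles arrive one at a time at random locations. A particle stays forever if it overlaps none of those already present, and it is discarded otherwise. The process ends in a saturated, or jammed, state in which no further particle fits. The model goes back to Flory \cite{Flory} on the lattice and to R\'enyi \cite{Renyi} in the continuum. For its many uses in physics, chemistry and biology, see the survey \cite{Evans}.

The typical behavior of the jammed state is well understood. The law of large numbers for the jamming density in general dimension is due to Penrose \cite{Penrose}. The central limit theorem was proved in \cite{PY} for finite input, meaning that the process is stopped at a fixed time, and by Schreiber, Penrose and Yukich \cite{SPY} at saturation. Moderate deviations are studied in \cite{BESY,ERS}.

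Much less is known about deviations of volume order. For finite input, Schreiber and Yukich \cite{SY} established a large deviation principle (LDP). At saturation, De Smedt, Godr\`eche and Luck \cite{DGL} and Krapivsky \cite{Krapivsky} computed rate functions for one-dimensional lattice models. These computations use that an adsorbed particle cuts an interval into two independent parts, which has no analog in higher dimensions. We are not aware of an LDP for the jamming density of any continuum model in dimension $d\ge2$, not even for disks in the plane.

There are two obstacles. First, the usual way to decouple boxes is to keep the corridors between them free of arrivals. This costs the volume of the corridors times the running time. In the continuum, the last particles fill tiny holes, so that the time needed to saturate a box grows polynomially with its size, and the cost is no longer of surface order. Second, the stabilization estimates of \cite{SPY} show that long-range influence is exponentially unlikely at some fixed rate. To transfer an LDP from an approximating model, the rate has to be arbitrarily large.

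This paper settles the problem in all dimensions. Our three main results are the following.
\begin{enumerate}
\item The empirical field of the saturated configuration, with the adsorption times included, satisfies an LDP (Theorem \ref{thm:ldp}). The rate function is explicit and vanishes only at the infinite-volume RSA process. In particular, every bounded local observable satisfies an LDP (Corollary \ref{cor:obs}).
\item The jamming density satisfies an LDP with a convex rate function, whose effective domain we determine up to its endpoints (Theorem \ref{thm:density}). Hence, the jamming density concentrates at volume speed, and this speed is optimal for all attainable deviations.
\item For nearest-neighbor exclusion in dimension $d\ge2$, the limiting log-moment generating function of the two sublattice densities is not differentiable (Theorem \ref{thm:pt}). Thus, although RSA itself has a unique infinite-volume limit, its large deviations show phase coexistence. This also shows that Corollary \ref{cor:obs} cannot be obtained from the G\"artner--Ellis theorem alone.
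\end{enumerate}

The starting point of the proof is that RSA becomes a Gibbs measure with a finite-range Hamiltonian once each particle is marked with its adsorption time. The underlying likelihood formula is familiar in spatial statistics, see for instance \cite{HW}. For finite input, the Hamiltonian is bounded, and the classical entropy method \cite{Georgii,Georgii93} applies.

The new ingredient is the passage to infinite input. A hole that is still open at a late time $T$ has one of three explanations. It may have been large and yet missed by all arrivals since an earlier time $S$. It may have been tiny already at time $S$, which is a rare coincidence among the arrivals up to that time. Or it may have been reshaped by a particle adsorbed between $S$ and $T$. The first two cases can be made arbitrarily costly. We do not estimate the probability of the third case at all. Instead, we charge such holes to the particles adsorbed between $S$ and $T$, which makes the number of late particles contract geometrically. No information about the shape of the holes is needed.

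Section \ref{sec:model} contains the model and the precise results. In Section \ref{sec:ldp}, we prove the LDP at saturation, assuming its finite-input version, which is proved in Section \ref{sec:finite}. Section \ref{sec:density} treats the jamming density and Section \ref{sec:pt} the phase transition.

\section{Model and main results}\label{sec:model}

\subsection{Notation and model description}

Let $d\ge1$. We write $|x|$ for the maximum norm of $x\in\Z^d$, and we put $\La_n:=\{x\in\Z^d:|x|\le n\}$ and $V_n:=|\La_n|$. To treat lattice and continuum models together, we assign each particle to a site of $\Z^d$ and record everything else in its type. Section \ref{sec:examples} explains how the standard models fit this form.

\begin{definition}\label{def:model}
An \textbf{adsorption model} consists of a standard Borel probability space $(A,\alpha)$ of \textbf{types} and a symmetric, measurable, translation-invariant \textbf{conflict relation} $\sim$ on the set $\Z^d\times A$ of \textbf{particles}. We assume that for some $r\in\N$,
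\begin{itemize}
\item[(C1)] $(x,a)\sim(x,b)$ for all $x\in\Z^d$ and $a,b\in A$,
\item[(C2)] $(x,a)\sim(y,b)$ implies $|x-y|\le r$.
\end{itemize}
A \textbf{packing} is a set of particles in which no two distinct particles conflict.
\end{definition}

We fix an adsorption model and put $K:=(2r+1)^d$. We also fix $r_0\in\N$ and measurable \textbf{windows} $W_n$ with
\[
\La_{n-r_0}\times A\subset W_n\subset\La_n\times A .
\]
The choice of $W_n$ is the boundary condition. We call $W_n=\La_n\times A$ the \textbf{free window}.

By (C1), a site carries at most one particle of a packing. Hence, we use the configuration space $\Omega:=E^{\Z^d}$ with $E:=\{\varnothing\}\cup(A\times(0,\infty))$. Here, $\om_x=(a,t)$ means that the particle $(x,a)$ was adsorbed at time $t$. Denote by $\theta_x$ the shift $(\theta_x\om)_y=\om_{x+y}$. For $T\in(0,\infty)$, let $\pi_T:\Omega\to\Omega$ delete all particles with time larger than $T$, and put $E_T:=\{\varnothing\}\cup(A\times(0,T])$.

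\begin{definition}
The \textbf{arrivals} form a Poisson point process on $\Z^d\times A\times(0,\infty)$ whose intensity is the product of the counting measure, $\alpha$ and the Lebesgue measure. Go through the arrivals in $W_n$ in chronological order, and accept each one that conflicts with no previously accepted particle. The accepted arrivals form the \textbf{saturated configuration} $\om^{(n)}\in\Omega$.
\end{definition}

Let $A_x(t)$ be the set of types $a$ such that $(x,a)\in W_n$ conflicts with no particle accepted up to time $t$. At most $V_n$ particles are accepted, so almost surely $\alpha(A_x(t))=0$ for all $x$ once $t$ is large.

Denote by $\Loc$ the set of bounded measurable functions on $\Omega$ that depend on finitely many sites, and put $\Loc_T:=\{f\in\Loc:f=f\circ\pi_T\}$. Let $\Ps$ be the set of stationary probability measures on $\Omega$. As in \cite{Georgii93}, we equip $\Ps$ with the topology and the $\sigma$-algebra generated by the maps $P\mapsto P(f)$, $f\in\Loc$. We write $P^T:=P\circ\pi_T^{-1}$, and $P_\La$ denotes the marginal of $P$ on $\La$.

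\begin{definition}
The \textbf{empirical field} of $\om$ in $\La_n$ is
\[
R_{n,\om}:=\frac1{V_n}\sum_{x\in\La_n}\delta_{\theta_x\om^{\rm per}}\in\Ps ,
\]
where $\om^{\rm per}$ is the periodic extension of $\om|_{\La_n}$. We abbreviate $R_n:=R_{n,\om^{(n)}}$.
\end{definition}

For $f\in\Loc$, the periodization changes $R_{n,\om}(f)$ by $O(1/n)$, uniformly in $\om$.

The rate function is made of an energy and an entropy. Define the \textbf{blocking time} of the particle $(x,a)$ by
\[
\tau(x,a;\om):=\min\{t:\om_y=(b,t)\text{ and }(y,b)\sim(x,a)\text{ for some }y,b\},
\]
with $\min\emptyset=\infty$. The \textbf{energy} up to time $T$ is the function
\[
e_T(\om):=\int_A\min\{\tau(0,a;\om),T\}\,\alpha(\d a),
\]
which belongs to $\Loc_T$. Next, consider the measure $m_T:=\delta_\varnothing+\alpha\otimes\mathrm{Leb}|_{(0,T]}$ on $E_T$. For a finite $\La\subset\Z^d$ and a probability measure $\nu$ on $E_T^\La$, put
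\[
S_T(\nu):=-\int\log\frac{\d\nu}{\d m_T^\La}\,\d\nu\ \le\ |\La|\log(1+T),
\]
with $S_T(\nu)=-\infty$ if there is no density. The \textbf{specific entropy} of $P\in\Ps$ up to time $T$ is
\[
s_T(P):=\lim_{n\to\infty}\frac1{V_n}S_T(P^T_{\La_n}).
\]
We take the following facts from \cite[Theorem 15.12 and Proposition 15.14]{Georgii}.

\begin{lemma}\label{lem:entropy}
The limit $s_T(P)$ exists and equals the infimum over $n$. On $\{P\in\Ps:P=P^T\}$, the function $s_T$ is affine and upper semicontinuous, and the sets $\{s_T\ge c\}$, $c\in\R$, are compact.
\end{lemma}

\begin{definition}
For $P\in\Ps$, put
\[
I_T(P):=\begin{cases}P(e_T)-s_T(P)&\text{if $P^T$ is concentrated on packings},\\ \infty&\text{otherwise},\end{cases}
\qquad\text{and}\qquad I(P):=\sup_{T>0}I_T(P).
\]
\end{definition}

We close this section with two elementary estimates. First, let $H(\nu\,|\,\mu)$ denote the relative entropy of two probability measures. Then, for every event $B$ with $\nu(B)>0$,
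\begin{equation}\label{eq:entineq}
\log\mu(B)\ge-\frac{H(\nu\,|\,\mu)+\log2}{\nu(B)} .
\end{equation}
Second, consider at most $V$ events, each of probability at most $p$, which can be split into $K$ classes of independent events. A union bound over the subsets of each class gives
\begin{equation}\label{eq:binom}
\P(\text{at least $\delta V$ of the events occur})\le K\,2^Vp^{\delta V/K}.
\end{equation}

\subsection{Main results}\label{sec:results}

We begin with the LDP at the level of processes.

\begin{theorem}[The LDP at saturation]\label{thm:ldp}
The function $I:\Ps\to[0,\infty]$ is affine, has compact level sets and vanishes at exactly one point $P_*$. For every measurable $B\subset\Ps$,
\[
-\inf_{B^\circ}I\le\liminf_{n\to\infty}\frac1{V_n}\log\P(R_n\in B)\le\limsup_{n\to\infty}\frac1{V_n}\log\P(R_n\in B)\le-\inf_{\overline B}I .
\]
\end{theorem}

\begin{remark}
The measure $P_*$ is the law of the infinite-volume RSA process, see Lemma \ref{lem:conc}. The rate function does not depend on the windows. It also enforces saturation. Indeed, if under $P$ the set of types $a$ with $\tau(0,a;\om)=\infty$ has expected measure $q>0$, then $I_T(P)\ge qT-\log(1+T)$, so that $I(P)=\infty$.
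\end{remark}

The contraction principle and Varadhan's lemma \cite[Theorems 4.2.1 and 4.3.1]{DZ} give the following consequence. Note that the observables need not be continuous in the particle positions.

\begin{corollary}\label{cor:obs}
Let $k\in\N$ and $f\in\Loc^k$. Then, $R_n(f)$ satisfies the LDP in $\R^k$ with speed $V_n$ and the convex good rate function
\[
J_f(u):=\min\{I(P):P\in\Ps,\ P(f)=u\},
\]
whose only zero is $P_*(f)$. Moreover, $\frac1{V_n}\log\E e^{V_n\la\cdot R_n(f)}$ converges to the Legendre transform $J_f^*(\la)$ for every $\la\in\R^k$.
\end{corollary}

The most important observable is the number $N_n$ of accepted particles. Put $\rho_*:=P_*(\om_0\ne\varnothing)$. Using the free windows, define the extreme attainable densities
\[
\rho_-:=\liminf_{n\to\infty}\frac{\operatorname{ess\,inf}N_n}{V_n},\qquad \rho_+:=\limsup_{n\to\infty}\frac{\operatorname{ess\,sup}N_n}{V_n}.
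\]

\begin{theorem}[The LDP for the jamming density]\label{thm:density}
For every choice of the windows, $N_n/V_n$ satisfies the LDP with speed $V_n$ and the convex good rate function
\[
J(\rho):=\min\{I(P):P\in\Ps,\ P(\om_0\ne\varnothing)=\rho\}.
\]
The function $J$ is finite on $(\rho_-,\rho_+)$, is infinite outside $[\rho_-,\rho_+]$ and vanishes only at $\rho_*$. In particular, for each $\eps>0$ there is a $c>0$ such that, for all large $n$,
\[
\P(|N_n/V_n-\rho_*|\ge\eps)\le e^{-cV_n}.
\]
\end{theorem}

\subsubsection{A phase transition}\label{sec:nn}

In RSA with nearest-neighbor exclusion, each vertex of the lattice $\Z^d$ receives arrivals at the same rate. An arrival is accepted unless its vertex or one of the $2d$ neighbors is occupied. The saturated state is the random greedy maximal independent set.

To distinguish even from odd vertices, we encode the model as follows. Let $\varphi:\R^d\to\R^d$ be a linear map that sends $\Z^d$ bijectively onto the lattice of even vertices, and let $\mathbf e$ be the first unit vector. Let $\alpha$ be uniform on $A=\{\mathrm{even},\mathrm{odd}\}$. The particle $(x,\mathrm{even})$ stands for the vertex $\varphi(x)$, and $(x,\mathrm{odd})$ stands for $\varphi(x)+\mathbf e$. These two vertices are adjacent, so (C1) holds.

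Let $N_n^{\rm even}$ and $N_n^{\rm odd}$ count the accepted particles of the two types. By Corollary \ref{cor:obs}, the pair $(N_n^{\rm even},N_n^{\rm odd})/V_n$ satisfies an LDP with a convex rate function $J_2$, and the limit
\[
\psi(\la_1,\la_2):=\lim_{n\to\infty}\frac1{V_n}\log\E\exp\big(\la_1N_n^{\rm even}+\la_2N_n^{\rm odd}\big)=J_2^*(\la_1,\la_2)
\]
exists and does not depend on the windows.

\begin{theorem}[Phase coexistence in the large deviations]\label{thm:pt}
Let $d\ge2$. There is a $\la_0>0$ such that the following holds for all $\la\ge\la_0$. The function $\psi$ is not differentiable at $(\la,\la)$, and there are $\rho_1>\rho_2$ such that $J_2$ is finite and constant on the segment from $(\rho_1,\rho_2)$ to $(\rho_2,\rho_1)$. Moreover, $P\mapsto I(P)-\la P(\om_0\ne\varnothing)$ has more than one minimizer.
\end{theorem}

We do not decide whether the scalar rate function $J$ of this model fails to be analytic.

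\subsection{Examples}\label{sec:examples}

\begin{example}[Translates of a convex body]\label{ex:convex}
Let $B\subset\R^d$ be a convex body. Choose $h>0$ such that $(-h,h)^d$ lies in the interior of $B-B$. Let $\alpha$ be uniform on $A=[0,1)^d$, and let $(x,a)$ stand for $B+h(x+a)$. Two particles conflict if their interiors meet. This is the classical model, which includes R\'enyi's parking problem and the adsorption of balls and of aligned cubes. Suitable windows describe the case where the reference points, or the entire bodies, must lie in a cube of any given large side length.

The covered volume fraction is asymptotically $|B|h^{-d}N_n/V_n$, and $|B|h^{-d}\rho_+$ is the maximal density $\delta(B)$ of a translative packing of $B$. Indeed, no packing does better than $\delta(B)$ asymptotically. Conversely, take a finite packing and dilate its reference points by $1+\eps$. With positive probability, the first arrivals are so close to these points that all of them are accepted.

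Thus, Theorem \ref{thm:density} shows that each covered fraction strictly between the jamming limit and $\delta(B)$ is exceeded with probability $e^{-(c+o(1))V_n}$ for some $c\in(0,\infty)$.
\end{example}

\begin{example}[Random shapes]
The type may also include a random orientation, size or shape. Conditions (C1) and (C2) hold for small $h$ whenever all shapes contain a fixed ball around their reference point and lie in another fixed ball. Neither convexity nor smoothness is required, and the grains may be arbitrarily close in size.
\end{example}

\begin{example}[Lattice models]
For dimers on $\Z^d$, take $A=\{1,\dots,d\}$, and let $(x,a)$ occupy $x$ and its neighbor in the $a$th coordinate direction. Rods and other lattice animals are treated in the same way.
\end{example}

\section{Proof of Theorem \ref{thm:ldp}}\label{sec:ldp}

The proof combines three statements. The first is the LDP for finite input. For the classical continuum models, an LDP of this kind is due to \cite{SY}. We need it with the rate function $I_T$ and for general windows, and we prove it in Section \ref{sec:finite}.

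\begin{proposition}[The LDP for finite input]\label{prop:finite}
Let $T\in(0,\infty)$.
\begin{itemize}
\item[(i)] The function $I_T$ is affine, and $0\le I_S\le I_T$ for $S\le T$. For each $b\ge0$, the set
\[
\mathcal K_T(b):=\{P\in\Ps:P=P^T,\ I_T(P)\le b\}
\]
is compact.
\item[(ii)] For $f\in\Loc_T^k$, the vector $R_n(f)$ satisfies the LDP with speed $V_n$ and the good rate function $J_{T,f}(u):=\min\{I_T(P):P(f)=u\}$.
\end{itemize}
\end{proposition}

The second statement is the key estimate. Let $L_n(T)$ be the number of particles accepted after time $T$.

\begin{lemma}[Late particles are superexponentially rare]\label{lem:late}
For all $\delta,b>0$ there is a $T>0$ such that
\[
\limsup_{n\to\infty}\frac1{V_n}\log\P(L_n(T)>\delta V_n)\le-b .
\]
\end{lemma}

Since $L_n(T)$ decreases in $T$, the same bound then holds for all larger $T$. The third statement will identify the zero of $I$.

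\begin{lemma}[Concentration for finite input]\label{lem:conc}
There is a $P_*\in\Ps$ such that for all $T,\eps>0$ and $f\in\Loc_T$,
\[
\limsup_{n\to\infty}\frac1{V_n}\log\P(|R_n(f)-P_*(f)|>\eps)<0 .
\]
\end{lemma}

Both lemmas are proved in Section \ref{sec:aux}.

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
By Proposition \ref{prop:finite}(i), $I$ is the increasing limit of non-negative affine functions, so it is non-negative and affine.

Let $\ell_T\in\Loc$ be the indicator that the origin carries a particle with time larger than $T$. Then, $R_n(\ell_T)=L_n(T)/V_n$. We use the maximum norm on $\R^k$. For each $f\in\Loc^k$ there is a constant $C_f>0$ such that
\begin{equation}\label{eq:trunc}
|P(f)-P(f\circ\pi_T)|\le C_f\,P(\ell_T)\qquad\text{for all $P\in\Ps$ and $T>0$}.
\end{equation}
Indeed, $f$ and $f\circ\pi_T$ differ only if one of the finitely many sites on which $f$ depends carries a late particle. Put $\mathcal K(b):=\{I\le b\}$.

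\smallskip
\emph{Step 1: Late particles on the level sets.} We claim that
\begin{equation}\label{eq:unif}
\lim_{T\to\infty}\ \sup_{P\in\mathcal K(b)}P(\ell_T)=0 .
\end{equation}
Given $\delta>0$, take $T$ from Lemma \ref{lem:late} for $\delta$ and $b+1$. Suppose that $P\in\mathcal K(b)$ and $P(\ell_T)>\delta$. Then, $P(\ell_T\circ\pi_{T'})>\delta$ for some $T'>T$. Since $\ell_T\ge\ell_T\circ\pi_{T'}$, the lower bound in Proposition \ref{prop:finite}(ii) gives
\[
\liminf_{n\to\infty}\frac1{V_n}\log\P(L_n(T)>\delta V_n)\ge-I_{T'}(P)\ge-b .
\]
This contradicts the choice of $T$.

\smallskip
\emph{Step 2: Compactness.} The space $\Omega$ is the projective limit of the standard Borel spaces $E_T^{\Z^d}$, $T\in\N$. By Kolmogorov's extension theorem, $P\mapsto(P^T)_{T\in\N}$ is therefore a bijection from $\mathcal K(b)$ onto the set of sequences
\[
(Q_T)_{T\in\N}\in\prod_{T\in\N}\mathcal K_T(b)\qquad\text{with}\qquad (Q_{T+1})^T=Q_T\quad\text{for all }T .
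\]
This set is closed in a compact product, hence compact. By \eqref{eq:trunc} and \eqref{eq:unif}, $P(f)$ is the uniform limit on this set of the continuous functions $Q_T(f\circ\pi_T)$. So the inverse bijection is continuous, and $\mathcal K(b)$ is compact.

\smallskip
\emph{Step 3: The finite-input rate functions.} We claim that for $S>0$ and $g\in\Loc_S^k$,
\begin{equation}\label{eq:consist}
J_{S,g}(u)=\min\{I(P):P(g)=u\}.
\end{equation}
The inequality ``$\le$'' follows from $I_S\le I$. Conversely, let $b:=J_{S,g}(u)<\infty$. For every $T\ge S$ we have $g\in\Loc_T^k$, so $J_{T,g}=J_{S,g}$ by the uniqueness of rate functions. Hence, the compact sets $\{Q\in\mathcal K_T(b):Q(g)=u\}$, with integer $T\ge S$, are non-empty. They form a projective system, whose limit is then non-empty as well. As in Step 2, an element of the limit defines a $P\in\mathcal K(b)$ with $P(g)=u$.

Since $J_{S,g}$ has a zero, \eqref{eq:consist} shows in particular that $I$ has a zero.

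\smallskip
\emph{Step 4: The upper bound.} We may assume that $\inf_{\overline B}I>0$. Let $0\le b<\inf_{\overline B}I$. The compact set $\mathcal K(b)$ is disjoint from the closed set $\overline B$. Cover $\mathcal K(b)$ by finitely many basic neighborhoods that still avoid $\overline B$ when their radii are doubled. Collecting their test functions, we obtain $f\in\Loc^k$ and $\eps>0$ with
\[
|Q(f)-P(f)|\ge3\eps\qquad\text{for all $Q\in\overline B$ and $P\in\mathcal K(b)$}.
\]
By \eqref{eq:unif} and Lemma \ref{lem:late}, we can choose $S$ such that $C_fP(\ell_S)\le\eps$ on $\mathcal K(b)$ and
\[
\limsup_{n\to\infty}\frac1{V_n}\log\P(C_fR_n(\ell_S)>\eps)\le-b .
\]
Put $g:=f\circ\pi_S$. If $R_n\in\overline B$ and $C_fR_n(\ell_S)\le\eps$, then, by \eqref{eq:trunc}, $R_n(g)$ lies in the closed set
\[
F:=\{u\in\R^k:|u-P(g)|\ge\eps\text{ for all }P\in\mathcal K(b)\}.
\]
By \eqref{eq:consist}, $J_{S,g}>b$ on $F$. Proposition \ref{prop:finite}(ii) now gives $\limsup_n\frac1{V_n}\log\P(R_n\in B)\le-b$.

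\smallskip
\emph{Step 5: The lower bound.} Let $P\in B^\circ$ with $I(P)<\infty$. Choose $f\in\Loc^k$ and $\eps>0$ such that $\{Q:|Q(f)-P(f)|<3\eps\}\subset B$. Choose $T$ such that $C_fP(\ell_T)\le\eps$ and
\[
\limsup_{n\to\infty}\frac1{V_n}\log\P(C_fR_n(\ell_T)>\eps)\le-I(P)-1 .
\]
With $g:=f\circ\pi_T$, the bound \eqref{eq:trunc} gives
\[
\P(R_n\in B)\ge\P(|R_n(g)-P(g)|<\eps)-\P(C_fR_n(\ell_T)>\eps).
\]
By Proposition \ref{prop:finite}(ii), the first term is at least $e^{-(I_T(P)+o(1))V_n}$. Since $I_T(P)\le I(P)$, the second term is negligible. Hence, $\liminf_n\frac1{V_n}\log\P(R_n\in B)\ge-I(P)$.

\smallskip
\emph{Step 6: The zero.} If $P\ne P_*$, then $P(f)\ne P_*(f)$ for some $T$ and some $f\in\Loc_T$. Lemma \ref{lem:conc} and the lower bound just proved show that $I(P)>0$. By Step 3, $I$ has a zero, which must therefore be $P_*$.
\end{proof}

\subsection{Proofs of auxiliary lemmas}\label{sec:aux}

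Lemma \ref{lem:late} follows by iterating the next estimate.

\begin{lemma}[One step of the recursion]\label{lem:step}
For all $S\ge0$ and $\delta,b>0$ there is a $T>S$ such that
\[
\limsup_{n\to\infty}\frac1{V_n}\log\P\Big(L_n(T)>K\big(L_n(S)-L_n(T)\big)+\delta V_n\Big)\le-b .
\]
\end{lemma}

\begin{proof}
Let $T>S$ and $\eps>0$, to be chosen below. Call a site $x$ \emph{open} if $\alpha(A_x(T))>0$. The arrivals after time $T$ are independent of the past, so almost surely they avoid those sets $A_x(T)$ that have measure zero. By (C1), $L_n(T)$ is thus at most the number of open sites.

Exactly $L_n(S)-L_n(T)$ particles are accepted during $(S,T]$. At most $K(L_n(S)-L_n(T))$ sites lie within distance $r$ of one of them. Let $x$ be any other open site. By (C2), $A_x(t)=A_x(S)$ for all $t\in[S,T]$. So one of the following holds:
\begin{itemize}
\item[(a)] $x\in\La_n\setminus\La_{n-r_0}$;
\item[(b)] $x\in\La_{n-r_0}$ and $0<\alpha(A_x(S))<\eps$;
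\item[(c)] $\alpha(A_x(S))\ge\eps$, and during $(S,T]$ there is no arrival at $x$ with a type in $A_x(S)$.
\end{itemize}
For (c), note that such an arrival would have been accepted at $x$. There are $O(n^{d-1})$ sites of kind (a).

Consider (b). Let $F_x(\eps)$ be the event that there is a subset $Y$ of the arrivals in $(x+\La_r)\times A\times(0,S]$ such that
\[
0<\alpha\{a\in A:(x,a)\text{ conflicts with no element of }Y\}<\eps .
\]
If $x$ is of kind (b), then $F_x(\eps)$ occurs, because we can take for $Y$ the accepted arrivals. The event $F_x(\eps)$ no longer refers to the dynamics. Almost surely, there are only finitely many subsets $Y$, so the measures above have a smallest positive value. Hence, $p(\eps):=\P(F_0(\eps))$ tends to $0$ as $\eps\downarrow0$.

The events $F_x(\eps)$ are independent within each of the $K$ cosets of $(2r+1)\Z^d$. By \eqref{eq:binom}, there are $\delta V_n/3$ or more sites of kind (b) with probability at most
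\[
K\,2^{V_n}p(\eps)^{\delta V_n/(3K)} .
\]
We fix $\eps$ so small that this is at most $Ke^{-bV_n}$.

Finally, consider (c). Given the arrivals up to time $S$, the events that $x$ is of kind (c) are independent, and each has probability at most $e^{-\eps(T-S)}$. By \eqref{eq:binom} with a single class, there are $\delta V_n/3$ or more such sites with probability at most $2^{V_n}e^{-\eps(T-S)\delta V_n/3}$. We fix $T$ so large that this is at most $e^{-bV_n}$. Adding up the three contributions proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:late}]
Put $q:=K/(K+1)$, and choose $j\in\N$ with $q^j\le\delta/2$. Starting from $T_0:=0$, apply Lemma \ref{lem:step} repeatedly, with $\delta/2$ in place of $\delta$, to obtain times $T_0<T_1<\dots<T_j$. Outside an event of probability at most $e^{-(b+o(1))V_n}$, we then have
\[
L_n(T_i)\le qL_n(T_{i-1})+(1-q)\frac\delta2V_n,\qquad i=1,\dots,j .
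\]
Since $L_n(0)\le V_n$, it follows that $L_n(T_j)\le q^jV_n+\delta V_n/2\le\delta V_n$.
\end{proof}

The remaining lemma uses the standard description of influence by time-ordered chains, as in \cite{Penrose,PY}.

\begin{proof}[Proof of Lemma \ref{lem:conc}]
Fix $T$. An \emph{$m$-chain from $x$} is a sequence of arrivals at sites $x=x_0,x_1,\dots,x_m$ with $|x_i-x_{i-1}|\le r$ and with times $T\ge t_0>t_1>\dots>t_m$. By the Mecke formula, such a chain exists with probability at most $K^mT^{m+1}/(m+1)!$, which tends to $0$.

If there is no $m$-chain from $x$, then the state of $x$ at time $T$ is the same for all windows that contain $(x+\La_{rm})\times A$. Hence, for each $x$ and $T$, the state $(\pi_T\om^{(n)})_x$ is almost surely eventually constant in $n$. The limits are consistent in $T$ and define a stationary configuration $\om^*$. Let $P_*$ be its law.

Let $f\in\Loc_T$ depend only on $\La_k$. Run the process in the window $(x+\La_{k+rm})\times A$, shift the result by $\theta_x$, and let $X_x$ be the value of $f$. Let $Y_x$ be the indicator that there is an $m$-chain from some site of $x+\La_k$. The field $(X_x,Y_x)_x$ is bounded, stationary and finitely dependent. For $x\in\La_{n-r_0-k-rm}$,
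\[
|f(\theta_x\om^{(n)})-X_x|\le2\|f\|_\infty Y_x ,
\]
and the same holds with $\om^*$ in place of $\om^{(n)}$.

Choose $m$ such that $2\|f\|_\infty\E Y_0\le\eps/4$. Then, $|\E X_0-P_*(f)|\le\eps/4$. Hoeffding's inequality, applied to finitely many classes of independent variables, shows that the averages of $X_x$ and of $2\|f\|_\infty Y_x$ over $\La_n$ are within $\eps/8$ of their means, except with probability $e^{-cV_n}$. In that case, $|R_n(f)-P_*(f)|\le3\eps/4+O(1/n)$.
\end{proof}

\section{Proof of Proposition \ref{prop:finite}}\label{sec:finite}

Throughout this section, $T$ is fixed, and the constants may depend on it. Let $\mu_n^T$ be the law of $\pi_T\om^{(n)}$ on $E_T^{\La_n}$. We regard configurations on $\La_n$ as empty outside $\La_n$. Define the Hamiltonian
\[
H_n^T(\om):=\sum_{x\in\La_n}\int_A\one[(x,a)\in W_n]\min\{\tau(x,a;\om),T\}\,\alpha(\d a).
\]
By (C2), uniformly in $\om$,
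\begin{equation}\label{eq:HR}
H_n^T(\om)=V_nR_{n,\om}(e_T)+O(n^{d-1}).
\end{equation}

\begin{lemma}[Gibbs representation]\label{lem:gibbs}
It holds that
\[
\frac{\d\mu_n^T}{\d m_T^{\La_n}}(\om)=\one[\om\text{ is a packing in }W_n]\,\exp(-H_n^T(\om)).
\]
\end{lemma}

Consequently, every probability measure $\nu$ on $E_T^{\La_n}$ that is concentrated on packings in $W_n$ satisfies
\begin{equation}\label{eq:relent}
H(\nu\,|\,\mu_n^T)=\nu(H_n^T)-S_T(\nu).
\end{equation}

To pass between finite and infinite volume, we use independent blocks separated by empty corridors. Let $\nu$ be a probability measure on $E_T^{\La_k}$ that is concentrated on packings and has $S_T(\nu)>-\infty$. Put $p_k:=2k+1+r$. Let $\hat\nu$ be the law of the configuration consisting of independent copies of $\nu$ on the blocks $\La_k+p_kz$, $z\in\Z^d$, with all other sites empty. Let $\bar\nu\in\Ps$ be the average of the $p_k^d$ translates of $\hat\nu$.

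\begin{lemma}[Block measures]\label{lem:block}
The measure $\bar\nu$ is concentrated on packings, and $s_T(\bar\nu)\ge S_T(\nu)/p_k^d$. For every $f\in\Loc$,
\[
\bar\nu(f)=\int R_{k,\om}(f)\,\nu(\d\om)+O(1/k),
\]
where the implied constant does not depend on $\nu$.
\end{lemma}

We prove these two lemmas in Section \ref{sec:aux2}.

\begin{proof}[Proof of Proposition \ref{prop:finite}]
We start with (i). By Lemma \ref{lem:entropy}, $I_T$ is affine. For the free windows, \eqref{eq:HR} and \eqref{eq:relent} give
\[
I_T(P)=\lim_{n\to\infty}\frac1{V_n}H(P^T_{\La_n}\,|\,\mu_n^T).
\]
Here, both sides are infinite if $P^T$ is not concentrated on packings. Relative entropy is non-negative and does not increase under the map $\pi_S$. Hence, $0\le I_S\le I_T$ for $S\le T$.

The function $P\mapsto P(e_T)$ is continuous and non-negative, and being concentrated on packings is a closed condition. So $\mathcal K_T(b)$ is a closed subset of $\{P=P^T,\ s_T\ge-b\}$, which is compact by Lemma \ref{lem:entropy}.

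We turn to (ii). Since $I_T(P)$ and $P(f)$ depend only on $P^T$, part (i) shows that the minimum in $J_{T,f}$ is attained whenever it is finite, and that $J_{T,f}$ is convex with compact level sets.

\smallskip
\emph{Upper bound.} Let $\la\in\R^k$ and $g:=\la\cdot f$. Let $\nu_n$ be the probability measure whose density with respect to $\mu_n^T$ is proportional to $e^{V_nR_{n,\om}(g)}$. Then, by \eqref{eq:HR} and \eqref{eq:relent},
\begin{align*}
\frac1{V_n}\log\E e^{V_nR_n(g)}&=\int R_{n,\om}(g)\,\nu_n(\d\om)-\frac1{V_n}H(\nu_n\,|\,\mu_n^T)\\
&=\int R_{n,\om}(g-e_T)\,\nu_n(\d\om)+\frac1{V_n}S_T(\nu_n)+O(1/n).
\end{align*}
Since $H(\nu_n\,|\,\mu_n^T)\le2\|g\|_\infty V_n$, we have $|S_T(\nu_n)|=O(V_n)$. Thus, $S_T(\nu_n)/V_n=S_T(\nu_n)/p_n^d+O(1/n)$. By Lemma \ref{lem:block}, the last display is at most
\[
\bar\nu_n(g)-I_T(\bar\nu_n)+O(1/n)\le J_{T,f}^*(\la)+O(1/n).
\]
The vectors $R_n(f)$ are bounded. Hence, the exponential Chebyshev bound \cite[Theorem 4.5.3]{DZ} gives the upper bound for closed sets with rate function $J_{T,f}^{**}=J_{T,f}$.

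\smallskip
\emph{Lower bound.} Let $I_T(P)<\infty$ and $\eps>0$. For $j\in\N$, put $\nu:=P^T_{\La_j}$. This measure is concentrated on packings, and $S_T(\nu)\ge V_js_T(P)>-\infty$. By stationarity and Lemma \ref{lem:block}, $\bar\nu(g)\to P(g)$ as $j\to\infty$ for every $g\in\Loc_T$. Moreover, $S_T(\nu)/p_j^d\to s_T(P)$. We fix $j$ such that
\[
|\bar\nu(f)-P(f)|<\eps/2\qquad\text{and}\qquad\bar\nu(e_T)-S_T(\nu)/p_j^d\le I_T(P)+\eps .
\]

Now, let $\nu_n$ consist of independent copies of $\nu$ on those blocks $\La_j+p_jz$ that lie in $\La_{n-r_0}$, with all other sites empty. It is concentrated on packings in $W_n$. By the law of large numbers, $R_{n,\om}(g)\to\bar\nu(g)$ in $\nu_n$-probability for every $g\in\Loc$. Therefore, the event $\{|R_{n,\om}(f)-P(f)|<\eps\}$ has $\nu_n$-probability tending to $1$. Furthermore, \eqref{eq:HR} and \eqref{eq:relent} give
\[
\lim_{n\to\infty}\frac1{V_n}H(\nu_n\,|\,\mu_n^T)=\bar\nu(e_T)-S_T(\nu)/p_j^d\le I_T(P)+\eps .
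\]
By \eqref{eq:entineq},
\[
\liminf_{n\to\infty}\frac1{V_n}\log\P(|R_n(f)-P(f)|<\eps)\ge-I_T(P)-\eps .
\]
As $\eps$ is arbitrary, this is the lower bound for open sets.
\end{proof}

\subsection{Proofs of auxiliary lemmas}\label{sec:aux2}

\begin{proof}[Proof of Lemma \ref{lem:gibbs}]
The accepted particles form a Markov jump process. At time $t$, a particle $(x,a)$ is added at rate $\one[a\in A_x(t)]\,\alpha(\d a)$. A sequence of particles at times $t_1<\dots<t_k\le T$ is a possible trajectory if and only if the particles form a packing in $W_n$. In that case, multiplying the jump rates and the holding probabilities shows that its density with respect to $\prod_{i\le k}\alpha(\d a_i)\,\d t_i$ is
\[
\exp\Big(-\int_0^T\sum_{x\in\La_n}\alpha(A_x(t))\,\d t\Big).
\]
We have $a\in A_x(t)$ if and only if $(x,a)\in W_n$ and $\tau(x,a;\om)>t$. By Fubini's theorem, the integral equals $H_n^T(\om)$.
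\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:block}]
Different blocks are at distance at least $r+1$, so $\bar\nu$ is concentrated on packings. The formula for $\bar\nu(f)$ holds because, for all but a fraction $O(1/k)$ of the translates, the sites on which $f$ depends lie in a single block.

Next, consider the marginal on $\La_m$ of a translate of $\hat\nu$. It is a product of three kinds of factors: $V_m/p_k^d+O(m^{d-1})$ copies of $\nu$, $O(m^{d-1})$ marginals of $\nu$ on parts of a block, and point masses $\delta_\varnothing$. The point masses have entropy $0$. By subadditivity, each partial marginal has entropy at least $S_T(\nu)-V_k\log(1+T)$. Since $S_T$ is concave, it follows that $S_T(\bar\nu_{\La_m})\ge V_mS_T(\nu)/p_k^d-O(m^{d-1})$. Letting $m\to\infty$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:density}}\label{sec:density}

We have $N_n/V_n=R_n(f)$ for $f=\one[\om_0\ne\varnothing]$. Hence, Corollary \ref{cor:obs} gives all claims except for the description of the effective domain. Since $J$ does not depend on the windows, we work with the free ones.

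\begin{lemma}\label{lem:attain}
There is a constant $C$, depending only on $d$ and $r$, with the following property. If $\P(N_k=N)>0$ for some $k\ge1$, then $J$ is finite at some point within distance $C/k$ of $N/V_k$.
\end{lemma}

\begin{proof}
Consider the process in $\La_k$. There is a $T<\infty$ such that, with some probability $p>0$, exactly $N$ particles are accepted by time $T$ and $\alpha(A_x(T))=0$ for all $x\in\La_k$.

In $\La_n$, consider the event that this happens in each block $\La_k+p_kz\subset\La_n$ when the process is run in that block alone, and that no other site of $\La_n$ receives an arrival up to time $T$. This event has probability at least $p^{V_n}e^{-TV_n}$.

On this event, the blocks do not interact before time $T$, and almost surely no particle is accepted in a block afterwards. The sites outside the blocks carry at most one particle each, and they form a fraction $O(1/k)$ of $\La_n$ when $n$ is large. So $|N_n/V_n-N/V_k|\le C/k$ for large $n$. The claim follows from the large-deviation upper bound.
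\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
If $\rho\notin[\rho_-,\rho_+]$, then $N_n/V_n$ almost surely avoids a fixed neighborhood of $\rho$ for all large $n$. The large-deviation lower bound forces $J(\rho)=\infty$.

By Lemma \ref{lem:attain}, $J$ is finite at points arbitrarily close to $\rho_-$ and at points arbitrarily close to $\rho_+$. Being convex, it is finite on $(\rho_-,\rho_+)$.
\end{proof}

\section{Proof of Theorem \ref{thm:pt}}\label{sec:pt}

We run a Peierls argument for an exponentially tilted law with even boundary condition. It is based on the shift transformation introduced by Dobrushin \cite{Dobrushin} for the hard-core lattice gas, in the form used in \cite{GK}. The additional difficulty is that an independent set is now weighted by its RSA probability. This weight is not a product of local factors, and it vanishes unless the set is maximal. We compare such weights through Lemma \ref{lem:gibbs}, by resetting the adsorption times near the contour.

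In this section, we work with the vertices of the original lattice $\Z^d$. Distances are graph distances, $N[z]$ consists of $z$ and its neighbors, and $C$ denotes constants that depend only on $d$. We say that $y$ \emph{dominates} $z$ if $y\in N[z]$.

Let $B$ be the closed unit $\ell^1$-ball in $\R^d$, and put $D:=\varphi([-n+r_1,n-r_1]^d)$. Define
\[
W:=\{\text{odd vertices in }D\}\cup\{\text{even vertices in }D+B\}.
\]
If the constant $r_1$ is large enough, then, in the encoding of Section \ref{sec:nn}, $W$ is an admissible window $W_n$ with $r_0=2r_1$.

Let $w(S)$ be the probability that the saturated state in $W$ is the set $S$. It does not change if we rescale time so that each vertex receives arrivals at rate $1$. Letting $T\to\infty$ in Lemma \ref{lem:gibbs} shows that for every maximal independent subset $S$ of $W$,
\begin{equation}\label{eq:weight}
w(S)=\int_{(0,\infty)^S}\exp\Big(-\sum_{z\in W}\tau(z)\Big)\,\d t,\qquad\tau(z):=\min\{t_y:y\in S\cap N[z]\}.
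\end{equation}
All other sets have weight $0$. Define the tilted law $\P_\la(S):=w(S)e^{\la|S|}/Z_\la$, where $Z_\la$ is the normalizing constant.

\begin{lemma}[Peierls estimate]\label{lem:peierls}
As $\la\to\infty$, we have $\P_\la(z_0\in S)\to0$, uniformly in $n$ and in the odd vertex $z_0\in W$.
\end{lemma}

The proof of this lemma is given in Section \ref{sec:aux3}.

\begin{proof}[Proof of Theorem \ref{thm:pt}]
For the windows just defined, put
\[
\psi_n(\la_1,\la_2):=\frac1{V_n}\log\E\exp\big(\la_1N_n^{\rm even}+\la_2N_n^{\rm odd}\big).
\]
These convex functions converge pointwise to $\psi$. The gradient $\nabla\psi_n(\la,\la)$ is the mean of $(N_n^{\rm even},N_n^{\rm odd})/V_n$ under $\P_\la$. Any subsequential limit $(\rho_1,\rho_2)$ of these gradients is a subgradient of $\psi$ at $(\la,\la)$.

A maximal independent set dominates $W$, and $|W|=(2+o(1))V_n$. Hence, $\rho_1+\rho_2\ge2/(2d+1)$. By Lemma \ref{lem:peierls}, $\rho_2<1/(2d+1)$ for all large $\la$. Thus, $\rho_1>\rho_2$.

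The reflection $z\mapsto\mathbf e-z$ preserves the free windows and exchanges even and odd vertices. So $\psi$ is symmetric, and $(\rho_2,\rho_1)$ is a subgradient at $(\la,\la)$ as well. Hence, $\psi$ is not differentiable there.

Every point $(u_1,u_2)$ of the segment between these two subgradients is again a subgradient. Since $J_2=\psi^*$, it satisfies
\[
J_2(u_1,u_2)=\la(u_1+u_2)-\psi(\la,\la)=\la(\rho_1+\rho_2)-\psi(\la,\la).
\]
So $J_2$ is finite and constant on the segment. Finally, $-\psi(\la,\la)$ is the minimum of $I(P)-\la P(\om_0\ne\varnothing)$. It is attained by the minimizers in the formula for $J_2(u_1,u_2)$, and these differ for different points of the segment.
\end{proof}

\subsection{Proof of Lemma \ref{lem:peierls}}\label{sec:aux3}

Let $S$ be a maximal independent subset of $W$ with $z_0\in S$.

\smallskip
\emph{The contour.} Consider the union of the sets $N[y]$ over all odd $y\in S$, and let $U_1$ be its connected component containing $z_0$. Let $U$ be the complement of the infinite component of $\Z^d\setminus U_1$. Both $U$ and its complement are connected. Let $g$ be the number of edges between $U$ and its complement, and let $\partial$ be the set of their endpoints.

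A vertex of $\partial\cap U$ belongs to $U_1$. It is even, because the odd vertices of $U_1$ have all their neighbors in $U_1$. It is therefore adjacent to an occupied odd vertex, and so it is unoccupied. A vertex of $\partial\setminus U$ is then odd. It is also unoccupied, since otherwise it would belong to $U_1$. Thus,
\begin{equation}\label{eq:empty}
S\cap\partial=\emptyset .
\end{equation}

We claim that $U\subset W$. The odd vertices of $U_1$ are occupied, so they lie in $D$, and $U_1\subset D+B$. Let $z\notin D$ be odd. There is a linear form $u$ with $u(z)>\max_Du$, and a signed unit vector $\mathbf e'$ with $u(\mathbf e')=\max_Bu$. The ray $z,z+\mathbf e',z+2\mathbf e',\dots$ avoids $U_1$, so $z\notin U$. Hence, all odd vertices of $U$ lie in $D$. Every even vertex of $U$ has a neighbor in $U$, so it lies in $D+B$. This proves the claim.

\smallskip
\emph{The shift.} Put $\sigma(z):=z+\mathbf e$ for $z\in U$ and $\sigma(z):=z$ otherwise. Since $U\subset W$, the map $\sigma$ has the following properties:
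\begin{itemize}
\item[(a)] it maps $W\setminus\partial$ injectively into $W$;
\item[(b)] if $z\notin\partial$ and $y$ dominates $z$, then $\sigma(y)$ dominates $\sigma(z)$;
\item[(c)] every $z'\in W$ with $\dist(z',\partial)\ge2$ equals $\sigma(z)$ for some $z\in W\setminus\partial$.
\end{itemize}
Define
\[
U^{\mathbf e}:=\{z\in U:z-\mathbf e\notin U\},\qquad S_1:=\sigma(S)\cup U^{\mathbf e}.
\]
The vertices of $U^{\mathbf e}$ are even. The remaining even vertices of $U$ correspond bijectively to the odd vertices of $U$ via $z\mapsto z-\mathbf e$. So $|U^{\mathbf e}|$ is the number of even vertices of $U$ minus the number of odd ones. The same count applies to each of the $2d$ directions, and the $2d$ counts add up to $g$. Hence, $|U^{\mathbf e}|=g/(2d)$.

The set $S_1$ is independent. Indeed, by \eqref{eq:empty}, no vertex of $S\setminus U$ is adjacent to $U$, whereas $\sigma(S\cap U)$ and $U^{\mathbf e}$ lie in $U$. Moreover, if $z\in U^{\mathbf e}$ were equal or adjacent to $y+\mathbf e$ with $y\in S\cap U$, then $z-\mathbf e\in N[y]\subset U$, which is impossible. In particular, $|S_1|=|S|+g/(2d)$.

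Extend $S_1$ by some fixed rule to a maximal independent subset $S'$ of $W$. By (b) and (c), $S_1$ already dominates every vertex at distance at least $2$ from $\partial$. So the added vertices lie within distance $1$ of $\partial$. Since $U$ and $S_1$ determine $S$, at most $e^{Cg}$ sets $S$ lead to a given pair $(U,S')$.

\smallskip
\emph{Comparison of the weights.} We show that
\begin{equation}\label{eq:compare}
w(S)\le e^{Cg}w(S').
\end{equation}
Let $Y$ be the set of $y\in S$ with $\dist(y,\partial)\ge5$, and put
\[
F:=\{z\in W:S\cap N[z]\subset Y\}.
\]
Then, $F\cap\partial=\emptyset$ and $|W\setminus F|\le Cg$. The sum $G:=\sum_{z\in F}\tau(z)$ depends only on the times $(t_y)_{y\in Y}$. Each $y\in S\setminus Y$ lies in $W\setminus F$ and has $\tau(y)=t_y$. Integrating out these times in \eqref{eq:weight} gives
\begin{equation}\label{eq:wS}
w(S)\le\int_{(0,\infty)^Y}e^{-G}\,\d t .
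\end{equation}

In the integral for $w(S')$, assign the time $t_y$ to $\sigma(y)$ for $y\in Y$, and restrict the times of all other vertices of $S'$ to $(0,1)$. Write $\tau'$ for the resulting blocking times. By (b), $\tau'(\sigma(z))\le\tau(z)$ for $z\in F$.

Every other vertex $z'\in W\setminus\sigma(F)$ is dominated by a vertex of $S'\setminus\sigma(Y)$. If $\dist(z',\partial)\le2$, this holds because $S'$ is maximal and $\sigma(Y)$ is at distance at least $4$ from $\partial$. Otherwise, by (c), $z'=\sigma(z)$ for some $z\in W\setminus(\partial\cup F)$. Then, $z$ is dominated by some $y\in S\setminus Y$, and $\sigma(y)$ dominates $z'$. In both cases, $\tau'(z')\le1$.

By (a), there are $|W\setminus F|\le Cg$ such vertices $z'$. Therefore, $\sum_{z'\in W}\tau'(z')\le G+Cg$, and
\[
w(S')\ge e^{-Cg}\int_{(0,\infty)^Y}e^{-G}\,\d t .
\]
Together with \eqref{eq:wS}, this proves \eqref{eq:compare}.

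\smallskip
\emph{Summation.} Fix $U$. Using \eqref{eq:compare}, the inequality $|S'|\ge|S|+g/(2d)$ and the bound on the number of preimages, we find that the sets $S$ with contour $U$ have total $\P_\la$-probability at most $e^{(C-\la/(2d))g}$.

For $d\ge2$, there are at most $e^{Cg}$ finite connected sets $U\ni z_0$ with connected complement and $g$ boundary edges \cite{LM}. Hence,
\[
\P_\la(z_0\in S)\le\sum_{g\ge1}e^{(C-\la/(2d))g},
\]
which tends to $0$ as $\la\to\infty$. \qed

\end{document}
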